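\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sec}{\mathrm{Sec}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

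\title[Bounded generation of secant ideals]{A short proof that secant ideals of Veronese embeddings are generated in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam proved that, in characteristic zero, the ideal of the $r$th secant variety of the $d$th Veronese embedding of a projective scheme has generators whose degrees are bounded independently of $d$, and that for projective space the bound depends on $r$ alone. We give a short, self-contained proof which uses no Hopf rings, Gr\"obner bases or Schur functors. The main idea is that, in each degree, the equations for all of the embeddings come from one ordinary ideal in a polynomial ring. The argument also gives the versions for partial flag varieties and for products.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space over a field of characteristic $0$, and write $\rD^d V \subseteq V^{\otimes d}$ for the symmetric tensors. Let $X \subseteq V$ be a conical subscheme, that is, one defined by a homogeneous ideal. The secant scheme $\Sec_{d,r}(X)$ is the scheme-theoretic image of
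\begin{equation} \label{eqn:sum}
X^r \to \rD^d V, \qquad (v_1, \dots, v_r) \mapsto v_1^{\otimes d} + \cdots + v_r^{\otimes d}.
\end{equation}
If $X$ is the cone over a projective variety, this is the cone over the $r$th secant variety of its $d$th Veronese embedding. If $X = V$, it consists of the symmetric tensors of border rank at most $r$.

The purpose of this paper is to give a simpler proof of the following two theorems of Sam \cite[Theorems 1.1, 1.2, 5.1]{Sa1}.

\begin{theorem} \label{thm:X}
For every conical subscheme $X \subseteq V$ and every $r \ge 1$, there is a constant $C_X(r)$ such that, for all $d \ge 1$, the ideal of $\Sec_{d,r}(X)$ is generated in degrees $\le C_X(r)$.
\end{theorem}

\begin{theorem} \label{thm:V}
For every $r \ge 1$, there is a constant $C(r)$ such that, for all $V$ and all $d \ge 1$, the ideal of $\Sec_{d,r}(V)$ is generated in degrees $\le C(r)$.
\end{theorem}

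The idea is easiest to describe for $X = V$. By polarization, a form of degree $n$ on $\rD^d V$ is the same as a symmetric polynomial $F(v_1, \dots, v_n)$ of degree $d$ in each of $n$ vectors. The form vanishes on $\Sec_{d,r}(V)$ exactly when
\[
F(v_1, \dots, v_n) = 0 \quad \text{whenever $v_1, \dots, v_n$ take at most $r$ distinct values.}
\]
This condition does not mention $d$, it makes sense without symmetry, and it survives multiplication by an arbitrary polynomial. So equations for different $d$ can be compared by ordinary multiplication of polynomials. An argument in the style of Hilbert's basis theorem then rules out an infinite sequence of minimal generators of increasing degrees.

Like the original proof, this one gives no explicit value for the constants.

\subsection{Complements}

The proof of Theorem~\ref{thm:X} works without change for multi-graded rings, so we give it in that generality (Theorem~\ref{thm:main}). In \S\ref{sec:multi} we deduce the other boundedness theorems of \cite{Sa1}, which concern products of schemes, Segre--Veronese varieties, and partial flag varieties.

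\subsection{Outline of argument}

There are three steps.

\begin{enumerate}
\item In any infinite sequence of tensors over a polynomial ring, some term lies in the ideal generated by copies of the earlier terms. We prove this directly in \S\ref{sec:sequences}.

\item The secant equations of degree $n$, for all $d$ at once, come from a single ideal $J_n$ in the $n$th tensor power of a polynomial ring (\S\ref{sec:secants}). Together with step 1, this gives Theorem~\ref{thm:X} in \S\ref{sec:proof}.

\item For Theorem~\ref{thm:V}, complete reducibility and Euler's formula reduce us to the case $\dim V \le r+1$. This is also in \S\ref{sec:proof}.
\end{enumerate}

\subsection{Relation to previous work}

\begin{itemize}
\item The proof in \cite{Sa1} develops Gr\"obner theory for a shuffle algebra with a second product, using Higman's lemma. It then transfers noetherianity to symmetric tensors, shows that these form a Hopf ring, and uses this to show that joins of ideals are closed under both products. The sequel \cite{Sa2} recasts this in terms of categories and extends it to syzygies; it quotes \cite{Sa1} for the statement about joins. We keep Sam's strategy of treating all $d$ together through a finiteness property of tensor powers. The main saving is that Lemma~\ref{lem:lift} replaces \cite[\S\S 3--4]{Sa1}: we need no second product on symmetric powers, no compatibility with comultiplication, and no induction on $r$.

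\item Proposition~\ref{prop:bad} takes the place of \cite[\S 2]{Sa1}. Its statement is not new: it is a form of Cohen's theorem on noetherianity up to symmetry \cite{Co1, Co2}, see also \cite{AH, HS} and \cite[Theorem 2.3]{Dr}. The usual proof shows that monomials are well-quasi-ordered and then passes to initial ideals. We merge these stages by applying Nash-Williams' minimal bad sequence argument \cite{NW} to the polynomials themselves.

\item The description of secant equations by polarization is known as multi-prolongation; see \cite{LM, SS} and \cite[Proposition 3.4]{Ra}. Lemma~\ref{lem:lift} is that computation, with the vanishing conditions imposed on all tensors, symmetric or not, so that they define an ideal.

\item The reduction to bounded dimension is an instance of inheritance \cite{LM}. In \cite{Sa1} it is quoted from \cite[Proposition 5.7]{MM}, and in \cite[Theorem 3.6]{Sa2} the dimension $r+1$ is obtained by bounding the Schur functors in a Koszul complex. Our step 3 is an elementary version of the latter. It uses the classical observation that derivatives of equations of the $(r+1)$st secant variety vanish on the $r$th.

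\item For sufficiently positive embeddings of smooth varieties, much more precise results are available when $r$ or the dimension is small \cite{CLPS}.
\end{itemize}

\subsection{Conventions}

We work over a field $\bk$ of characteristic $0$. The spaces $V$ are finite-dimensional, and $[n] = \{1, \dots, n\}$. If $R$ is a $\bk$-algebra, then $R^{\otimes n}$ has its usual factorwise multiplication. In a symmetric algebra, $\fm$ is the ideal generated by the linear forms. Thus a homogeneous ideal $I$ is generated in degrees $\le c$ if and only if $I_n \subseteq \fm I$ for all $n > c$.

\section{Sequences of tensors} \label{sec:sequences}

Let $R$ be a polynomial ring over $\bk$ in finitely many variables. An injection $\iota \colon [p] \to [n]$ gives a ring homomorphism $\iota \colon R^{\otimes p} \to R^{\otimes n}$, which puts the $a$th factor in position $\iota(a)$ and puts $1$ in the unused positions. Given $F_i \in R^{\otimes n_i}$, let $\langle F_1, \dots, F_j \rangle_n$ be the ideal of $R^{\otimes n}$ generated by the $\iota(F_i)$, for all $i \le j$ and all injections $\iota \colon [n_i] \to [n]$. An infinite sequence $F_1, F_2, \dots$ is {\bf bad} if $F_j \notin \langle F_1, \dots, F_{j-1} \rangle_{n_j}$ for every $j$.

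\begin{proposition} \label{prop:bad}
There are no bad sequences.
\end{proposition}

\begin{proof}
Order the monomials of $R$ lexicographically; this is a well-ordering which respects multiplication. A term $F \in R^{\otimes n}$ of a bad sequence is nonzero, and $n > 0$ because a nonzero scalar generates the unit ideal. So we can write
\[
F = G \otimes w + (\text{lower terms}),
\]
where $0 \ne G \in R^{\otimes (n-1)}$, $w$ is a monomial of $R$, and ``lower terms'' are those whose last factor is a monomial smaller than $w$. Call $(n,w)$ the {\bf size} of $F$. We well-order sizes by comparing $n$ first and then $w$.

Suppose that a bad sequence exists. Choose $F_1, F_2, \dots$ in turn, with $F_j$ of least size such that $F_1, \dots, F_j$ begins a bad sequence. The resulting sequence is bad. Let $n_i, G_i, w_i$ be the data attached to $F_i$. Every sequence of non-negative integers has a weakly increasing subsequence. Applying this to the exponent of each variable in turn, we find an infinite set $S$ of indices such that $w_i$ divides $w_j$ for all $i < j$ in $S$.

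Put $a = \min S$, and consider the sequence $F_1, \dots, F_{a-1}$ followed by the $G_i$ with $i \in S$. It is not bad, by the choice of $F_a$, since $G_a$ has fewer factors than $F_a$. Hence for some $j \in S$,
\begin{equation} \label{eqn:G}
G_j \in \langle F_1, \dots, F_{a-1},\ G_i \ (i \in S,\ i < j) \rangle_{n_j - 1}.
\end{equation}

Let $L$ be the set of $G \in R^{\otimes (n_j - 1)}$ such that $\langle F_1, \dots, F_{j-1} \rangle_{n_j}$ contains an element of the form $G \otimes w_j + (\text{lower terms})$. Then $L$ is an ideal, and it contains the generators of the ideal in \eqref{eqn:G}. Indeed, for $\iota(F_i)$ with $i < a$, use the element $\iota(F_i) \otimes w_j$. For $\iota(G_i)$, extend $\iota$ to $\iota' \colon [n_i] \to [n_j]$ by $\iota'(n_i) = n_j$, and use $(1 \otimes \cdots \otimes 1 \otimes w_j/w_i)\, \iota'(F_i)$.

So $G_j \in L$. We can therefore subtract an element of $\langle F_1, \dots, F_{j-1} \rangle_{n_j}$ from $F_j$ to get a tensor $F_j'$ having only terms lower than $w_j$. Replacing $F_j$ by $F'_j$ changes none of the ideals $\langle F_1, \dots, F_l \rangle_n$, and $F_j' \notin \langle F_1, \dots, F_{j-1} \rangle_{n_j}$, so the sequence stays bad. But $F_j'$ has smaller size than $F_j$, contrary to the choice of $F_j$.
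\end{proof}

\section{Secants and polarization} \label{sec:secants}

Now give each variable of $R$ a nonzero degree in $\bZ_{\ge 0}^q$, and let $B$ be the quotient of $R$ by a homogeneous ideal. Fix $r \ge 1$. For $u \in R$ and $j \in [r]$, let $u^{(j)} \in B^{\otimes r}$ have the image of $u$ in position $j$ and $1$ elsewhere. For each nonzero $d \in \bZ_{\ge 0}^q$, define an algebra homomorphism
\[
\sigma \colon \Sym(R_d) \to B^{\otimes r}, \qquad \sigma(u) = u^{(1)} + \cdots + u^{(r)} \quad (u \in R_d).
\]
The {\bf secant ideal} is $I(d) = \ker \sigma$. It is homogeneous for the usual grading of $\Sym(R_d)$.

\begin{remark} \label{rmk:defn}
If $R = \Sym(V^*)$ and $B$ is the coordinate ring of $X$, then $R_d^* = \rD^d V$ and $\sigma$ is pullback along \eqref{eqn:sum}. So $I(d)$ is the ideal of $\Sec_{d,r}(X)$. This agrees with the definition by joins in \cite{Sa1}: the $r$-fold join of $K = \ker(\Sym(R_d) \to B)$ is the kernel of the same map $\sigma$, viewed as taking values in the subring $(\Sym(R_d)/K)^{\otimes r}$ of $B^{\otimes r}$.

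One may also replace the ambient space $R_d^*$ by a linear subspace containing the secant scheme, such as $B_d^*$. The new ideal is the image of $I(d)$, so any bound on the degrees of generators still holds.
\end{remark}

Every function $\phi \colon [n] \to [r]$ gives a ring homomorphism
\[
\mu_\phi \colon R^{\otimes n} \to B^{\otimes r}, \qquad u_1 \otimes \cdots \otimes u_n \mapsto u_1^{(\phi(1))} \cdots u_n^{(\phi(n))}.
\]
Hence
\[
J_n = \bigcap_{\phi \colon [n] \to [r]} \ker \mu_\phi
\]
is an ideal of $R^{\otimes n}$, and it does not depend on $d$. Let $\pi \colon R_d^{\otimes n} \to \Sym^n(R_d)$ be the quotient map.

\begin{lemma} \label{lem:lift}
For all $n$ and all $d \ne 0$, we have $I(d)_n = \pi(J_n \cap R_d^{\otimes n})$.
\end{lemma}

\begin{proof}
Expanding the product $\sigma(u_1) \cdots \sigma(u_n)$ shows that
\begin{equation} \label{eqn:expand}
\sigma(\pi(F)) = \sum_{\phi \colon [n] \to [r]} \mu_\phi(F) \qquad \text{for all } F \in R_d^{\otimes n}.
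\end{equation}
So $F \in J_n$ implies $\pi(F) \in I(d)$.

Conversely, let $f \in I(d)_n$. As the characteristic is $0$, we have $f = \pi(F)$ for a symmetric tensor $F \in R_d^{\otimes n}$. By symmetry, $\mu_\phi(F)$ depends only on the fiber sizes $p_j = |\phi^{-1}(j)|$. It lies in the summand $B_{p_1 d} \otimes \cdots \otimes B_{p_r d}$ of $B^{\otimes r}$, and different tuples $(p_1, \dots, p_r)$ give different summands since $d \ne 0$. The component of \eqref{eqn:expand} in this summand therefore reads
\[
0 = \frac{n!}{p_1! \cdots p_r!}\, \mu_\phi(F).
\]
Thus $F \in J_n$.
\end{proof}

\begin{remark}
The choice of lift matters. The full preimage of the secant ideals under $\pi$ is not closed under multiplication: \cite[Example 3.8]{Sa2} exhibits a lift of the $3 \times 3$ Hankel determinant for which this fails. In that example $R = B = \bk[s,t]$, $r = 2$ and $d = 4$. The lift used above is $\frac{1}{6} \prod_{1 \le i < j \le 3} (s_i t_j - s_j t_i)^2$, and every multiple of it vanishes when two of the three points $(s_i,t_i)$ coincide.
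\end{remark}

\section{Proof of the main results} \label{sec:proof}

By Remark~\ref{rmk:defn}, the next statement contains Theorem~\ref{thm:X}.

\begin{theorem} \label{thm:main}
Let $R$, $B$ and $r$ be as in \S\ref{sec:secants}. There is a constant $c$ such that $I(d)$ is generated in degrees $\le c$ for every nonzero $d \in \bZ_{\ge 0}^q$.
\end{theorem}

\begin{proof}
Otherwise there are $d_1, d_2, \dots$ and forms $f_i \in I(d_i) \setminus \fm I(d_i)$ of degrees $n_1 < n_2 < \cdots$. By Lemma~\ref{lem:lift}, $f_i = \pi(F_i)$ with $F_i \in J_{n_i} \cap R_{d_i}^{\otimes n_i}$. By Proposition~\ref{prop:bad}, some $F_j$ is a linear combination of tensors
\[
P = (h_1 \otimes \cdots \otimes h_{n_j})\, \iota(F_i),
\]
where $i < j$, the $h_a$ are monomials, and $\iota \colon [n_i] \to [n_j]$ is injective. Put $d = d_j$. Each $P$ is homogeneous in every tensor factor, so we may discard those which are not in $R_d^{\otimes n_j}$.

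For each remaining $P$, we have $h_a \in R_d$ for all $a$ outside the image of $\iota$, and
\[
Q = (h_{\iota(1)} \otimes \cdots \otimes h_{\iota(n_i)})\, F_i
\]
lies in $R_d^{\otimes n_i}$. It also lies in the ideal $J_{n_i}$, so $\pi(Q) \in I(d)$ by Lemma~\ref{lem:lift}. Since $n_i < n_j$, we get
\[
\pi(P) = \pi(Q) \prod_{a \notin \iota([n_i])} h_a \ \in\ \fm I(d),
\]
where the product is taken in $\Sym(R_d)$. Hence $f_j \in \fm I(d_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Let $C(r)$ be the largest of the constants $C_W(r)$ given by Theorem~\ref{thm:X} for $W = \bk^s$, $s \le r+1$. Fix $d$, and let $I_V$ be the ideal of $\Sec_{d,r}(V)$. It consists of the polynomials on $\rD^d V$ which vanish at all sums $v_1^{\otimes d} + \cdots + v_r^{\otimes d}$. A linear map $A \colon V \to W$ induces a linear map $\rD^d V \to \rD^d W$ taking such sums to such sums. So the pullback $A^*$ sends $I_W$ into $I_V$, and $\fm I_W$ into $\fm I_V$.

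Let $n > C(r)$. Representations of $\GL(V)$ are completely reducible, so
\[
(I_V)_n = (\fm I_V)_n \oplus E
\]
for a $\GL(V)$-stable subspace $E$. As $\GL(V)$ is Zariski dense in $\End(V)$, we have $A^* E \subseteq E$ for all $A \in \End(V)$. Let $f \in E$. We must show that $f = 0$.

Take any $v_0, \dots, v_r \in V$, let $W$ be their span, and let $A \in \End(V)$ be a projection onto $W$. The restriction of $f$ to $\rD^d W$ lies in $I_W$, hence in $\fm I_W$ since $n > C(r)$. Pulling it back to $\rD^d V$ gives $A^* f \in \fm I_V \cap E = 0$. So $f$ vanishes on $\rD^d W$. In particular,
\[
f(t v_0^{\otimes d} + v_1^{\otimes d} + \cdots + v_r^{\otimes d}) = 0 \qquad \text{for all } t \in \bk.
\]
Differentiate at $t = 0$. Since $v_1, \dots, v_r$ are arbitrary, the derivative of $f$ in the direction $v_0^{\otimes d}$ lies in $I_V$. These directions span $\rD^d V$, so all first partial derivatives of $f$ lie in $I_V$. In linear coordinates $y_a$ on $\rD^d V$, Euler's formula gives $nf = \sum_a y_a\, \partial f/\partial y_a \in \fm I_V$. Hence $f = 0$.
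\end{proof}

\section{Multi-graded generalizations} \label{sec:multi}

Let $X_a \subseteq V_a$ be conical subschemes for $a \in [m]$. Take $R = \bigotimes_a \Sym(V_a^*)$ with its $\bZ_{\ge 0}^m$-grading, and let $B$ be the coordinate ring of $X_1 \times \cdots \times X_m$. Then $I(\bd)$ defines the $r$th secant scheme of the Segre--Veronese embedding in $\rD^{d_1} V_1 \otimes \cdots \otimes \rD^{d_m} V_m$. Theorem~\ref{thm:main} bounds the degrees of its generators independently of $\bd$, which is \cite[Theorem 6.3]{Sa1}. Other choices of $B$ give the same statement for any closed subscheme of a product of projective spaces.

For positive integers $\be = (e_1 < \cdots < e_\ell)$, let $\bF(\be, V)$ be the variety of flags of subspaces of $V$ with these dimensions. Let $\cL_i$ be the pullback of $\mathcal{O}(1)$ along the Pl\"ucker map to $\bP(\bigwedge^{e_i} V)$, and put $\cL(\bd) = \bigotimes_i \cL_i^{\otimes d_i}$ for $\bd \in \bZ_{\ge 0}^\ell$. The next result is \cite[Theorem 6.4]{Sa1}. It includes a single flag variety \cite[Theorem 1.3]{Sa1} and Segre--Veronese varieties \cite[Theorem 6.1]{Sa1}.

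\begin{theorem}
Fix $r$ and sequences $\be(1), \dots, \be(m)$. There is a constant $c$ with the following property. For all $V_a$ and all non-negative $\bd(a)$, the $r$th secant variety of the image of $\prod_a \bF(\be(a), V_a)$ under the complete linear system of $\cL = \cL(\bd(1)) \boxtimes \cdots \boxtimes \cL(\bd(m))$ has its ideal generated in degrees $\le c$.
\end{theorem}

\begin{proof}
Extending the field does not change the degrees of minimal generators, so assume that $\bk$ is algebraically closed. Assume also that $\bd = (\bd(1), \dots, \bd(m))$ is nonzero, since otherwise the ideal is zero. For $\bV = (V_1, \dots, V_m)$ of arbitrary dimensions, let $X(\bV) \subseteq \bigoplus_{a,i} \bigwedge^{e_i(a)} V_a$ be the set of points $x$ with components
\[
x_{a,i} = t_{a,i}\, v_{a,1} \wedge \cdots \wedge v_{a, e_i(a)} \qquad (t_{a,i} \in \bk,\ v_{a,b} \in V_a).
\]
Let $R$ be the ring of polynomials on this direct sum, multi-graded by the summands, and let $B$ be its quotient by the ideal of $X(\bV)$. Let $Y(\bV) \subseteq R_\bd^*$ be the set of tensors $\bigotimes_{a,i} x_{a,i}^{\otimes d_i(a)}$ with $x \in X(\bV)$, and let $T(\bV)$ be its span. Write $I_\bV$ for the ideal of polynomials on $T(\bV)$ vanishing at all sums of $r$ points of $Y(\bV)$.

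When the flag varieties are nonempty, $I_\bV$ is the ideal in the statement. Indeed, $\rH^0(\cL)$ is an irreducible representation of $\prod_a \GL(V_a)$ by the Borel--Weil theorem \cite[\S 23.3]{FH}, so the nonzero equivariant map $R_\bd \to \rH^0(\cL)$ is onto and $T(\bV) = \rH^0(\cL)^*$.

Let $e$ be the largest of the $e_i(a)$. The ideal $I_\bV$ is the restriction of $I(\bd)$ to $T(\bV)$. So Theorem~\ref{thm:main} gives a bound $c$ which is valid for all $\bd$ and for the finitely many dimension vectors with $\dim V_a \le (r+1)e$ for all $a$.

For arbitrary $\bV$, we repeat the proof of Theorem~\ref{thm:V}, noting that tuples of linear maps $V_a \to W_a$ respect both $T$ and $Y$. Let $n > c$, and let $f$ lie in a $\prod_a \GL(V_a)$-stable complement $E$ of $(\fm I_\bV)_n$ in $(I_\bV)_n$. Any points $y_0, \dots, y_r \in Y(\bV)$ are built from at most $(r+1)e$ vectors in each $V_a$, so they are fixed by a tuple $A$ of projections of rank $\le (r+1)e$. As before, $A^* f \in \fm I_\bV \cap E = 0$, and hence $f(t y_0 + y_1 + \cdots + y_r) = 0$ for all $t$. Since $Y(\bV)$ spans $T(\bV)$, all first partial derivatives of $f$ lie in $I_\bV$. Euler's formula gives $f \in \fm I_\bV$, so $f = 0$.
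\end{proof}

\end{document}
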